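\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper, hmargin={3cm,3cm}, centering]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Pointwise multiple averages for Fej\'er functions]{Pointwise multiple averages for Fej\'er functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donoso, Koutsogiannis and Sun proved that multiple ergodic averages along suitable sublinear functions of different growth converge almost everywhere to a product of conditional expectations, provided that the single averages converge. The transformations need not commute. We give a short proof of their theorem in its full generality, based on the second mean value theorem for integrals and the mean ergodic theorem. The proof needs fewer regularity assumptions, since it applies to all Fej\'er functions, and it gives convergence on a product of sets of full measure. We also recover their results for uniquely ergodic systems and for a linear fastest function.
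\end{abstract}

\maketitle

\section{Introduction and main results}\label{se:1}

Let $(X_i,\mu_i,T_i)$, $1\leq i\leq d$, be measure preserving systems, let $f_i$ be a bounded measurable function on $X_i$, and let $a_1,\ldots,a_d$ be real valued functions. This article concerns the \emph{multiple ergodic averages}
\begin{equation}\label{E:central}
A_N(f_1,\ldots,f_d)(\vec{x}):=\frac1N\sum_{n=0}^{N-1}f_1\big(T_1^{[a_1(n)]}x_1\big)\cdot\ldots\cdot f_d\big(T_d^{[a_d(n)]}x_d\big),
\end{equation}
where $\vec{x}=(x_1,\ldots,x_d)$ and $[\cdot]$ is the integer part. In the classical case, which goes back to Furstenberg (\cite{Fu}), all the transformations act on one space and $x_1=\cdots=x_d$.

Norm convergence is known for polynomial iterates of commuting transformations (\cite{W}). For sublinear iterates of different growth one can often drop commutativity. Frantzikinakis (\cite[Theorem~2.7]{F}) did so for logarithmico-exponential functions that grow faster than some positive power of $t$, and Koutsogiannis (\cite[Theorem~2.4]{K}) for a subclass of the Fej\'er functions.

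Pointwise convergence is usually much harder, already for two iterates (see \cite{Bo,KMT}). In the sublinear case it was obtained by Donoso, Koutsogiannis and Sun (\cite{DKS}), for a class $\cS^\ast$ whose definition is recalled in \S~\ref{se:2}. Our purpose is to give a short proof of their theorem. We write $a\prec b$ if $a(t)/b(t)\to0$ as $t\to\infty$.

\begin{theorem}[{\cite[Theorem~1.1]{DKS}}]\label{T:main}
Suppose that $a_1,\ldots,a_d\in\cS^\ast$ satisfy $a_d\prec\ldots\prec a_1$ and $a_d'\prec\ldots\prec a_1'$. Then, for all systems $(X_i,\mu_i,T_i)$, all $f_i\in L^\infty(\mu_i)$ and every coupling $\nu$ of $\mu_1,\ldots,\mu_d$,
\begin{equation}\label{E:limit}
\lim_{N\to\infty}A_N(f_1,\ldots,f_d)(\vec{x})=\prod_{i=1}^d\E(f_i\vert\cI(T_i))(x_i)
\end{equation}
for $\nu$-a.e.\ $\vec{x}$. In particular, if all the $T_i$ act on one space $(X,\mu)$, then \eqref{E:limit} holds at $\vec{x}=(x,\ldots,x)$ for $\mu$-a.e.\ $x$.
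\end{theorem}

\begin{remark*}
The proof in \cite{DKS} is the only earlier proof of the full statement that we know of. It is noted there, following Frantzikinakis, that the change of variable in \cite[Proposition~6.4]{F} can be adapted to treat the logarithmico-exponential functions mentioned above. For the iterates $n$ and $[\sqrt n]$ of one transformation, O'Keeffe (\cite{O}) proves variational estimates. He also reports an unpublished proof of convergence for this pair, due to Wierdl, by maximal inequalities and density; we have not seen that argument. For recent results on weighted averages along slow Hardy field functions, see \cite{BMS}.
\end{remark*}

The same proof, followed by a suspension argument, allows the fastest function to be linear.

\begin{theorem}[{\cite[Theorem~1.2]{DKS}}]\label{T:linear}
Let $a_1(t)=\gamma t+\ell$ with $\gamma\neq0$, and suppose that $a_2,\ldots,a_d\in\cS^\ast$ satisfy $a_d'\prec\ldots\prec a_2'$. Then the conclusion of Theorem~\ref{T:main} holds with $\E(f_1\vert\cI(T_1))$ replaced by the $L^2(\mu_1)$ limit of $\frac1N\sum_{n=0}^{N-1}T_1^{[\gamma n+\ell]}f_1$, which is computed in Proposition~\ref{P:linear}.
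\end{theorem}

\subsection{From single to multiple convergence}

A $C^1$ function $a$ on a half-line $(c,\infty)$ is a \emph{Fej\'er function} if $a'$ is eventually monotone, $a'(t)\to0$ and $t|a'(t)|\to\infty$. Let $\cF$ be the class of these functions. We call a function $a$ \emph{good} for a system $(X,\mu,T)$ if $\frac1N\sum_{n=0}^{N-1}f(T^{[a(n)]}x)$ converges $\mu$-a.e.\ for every bounded measurable $f$. Nothing is assumed about the limit.

The members of $\cS^\ast$ are good for every system by definition, and they are Fej\'er functions (Lemma~\ref{L:class}). So Theorem~\ref{T:main} is a special case of the following result.

\begin{theorem}\label{T:fejer}
Let $a_1\in\cF$ or $a_1(t)=t$, let $a_2,\ldots,a_d\in\cF$, and suppose that $a_d'\prec\ldots\prec a_1'$. If each $a_i$ is good for $(X_i,\mu_i,T_i)$, then for all bounded measurable $f_1,\ldots,f_d$ there are sets $X_i'\subseteq X_i$ with $\mu_i(X_i')=1$ such that \eqref{E:limit} holds at every point of $X_1'\times\cdots\times X_d'$.
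\end{theorem}

The proof has two parts. If $f_1=g-T_1g$ with $g$ bounded, then \eqref{E:central} tends to $0$ at every point; this is a fact about bounded sequences (Lemma~\ref{L:key}). A general $f_1$ is the sum of $\E(f_1\vert\cI(T_1))$, such a coboundary and a small error, and the single average controls the error.

The idea that the fastest coordinate can be shifted at no cost belongs to \cite{DKS}. Our Lemma~\ref{L:key} is a version for sequences of \cite[Lemma~3.1]{DKS}, and the simplification lies in how it is proved and how it is used. In \cite{DKS} the lemma is proved by counting the integers $n$ that give each value of $([a_1(n)],\ldots,[a_d(n)])$ and comparing neighboring counts. This takes a case analysis and conditions on the first three derivatives of the $a_i^{-1}$. We replace it by one integral estimate and one telescoping sum. The theorem is then deduced in \cite{DKS} through weak$^\ast$ limits of measures on compact spaces, the ergodic decomposition, Birkhoff's theorem and approximation by continuous functions. None of these appears in our proof of Theorems~\ref{T:main} and~\ref{T:fejer}.

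The tools that we use instead are classical. Splitting off a coboundary is the device of Riesz's proof of the mean ergodic theorem. The integral estimate is van der Corput's first derivative test (see \cite[Lemma~4.2]{T}), with a coboundary in place of the exponential. Working on intervals where the slower iterates are constant is an idea that is also used for norm convergence in \cite{F,K}.

\subsection{Uniquely ergodic systems}

For continuous functions on uniquely ergodic systems, goodness is not needed. The next statement contains \cite[Theorems~1.5 and~1.6]{DKS}.

\begin{theorem}\label{T:ue}
For $1\leq i\leq d$, let $T_i$ be a homeomorphism of a compact metric space $X_i$ with a unique invariant probability measure $\mu_i$, and let $f_i\in C(X_i)$. If $a_1,\ldots,a_d\in\cF$ and $a_d'\prec\ldots\prec a_1'$, then the averages \eqref{E:central} converge to $\prod_{i=1}^d\int f_i\,d\mu_i$ at every point.
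\end{theorem}

The complete proof of Theorem~\ref{T:main} consists of Lemma~\ref{L:class}, Lemma~\ref{L:key} and the first two proofs of \S~\ref{se:5}. Section~\ref{se:4} serves only to identify the limit in Theorem~\ref{T:linear}.

\subsection*{Definitions and notations}
A \emph{system} $(X,\mu,T)$ is a probability space with an invertible measure preserving transformation.\footnote{In Theorems~\ref{T:main}, \ref{T:fejer} and~\ref{T:ue}, invertibility only gives a meaning to negative powers. It can be dropped when the iterates are non-negative.} We write $Tf=f\circ T$, and $\cI(T)$ for the $\sigma$-algebra of measurable sets $B$ with $T^{-1}B=B$. Elements of $L^\infty$ are represented by bounded functions. We always take a bounded $\cI(T)$-measurable version of $\E(f\vert\cI(T))$, so that it is $T$-invariant at every point. A \emph{coupling} of $\mu_1,\ldots,\mu_d$ is a probability measure on $X_1\times\cdots\times X_d$ with these marginals. A function on a half-line is extended arbitrarily to $[0,\infty)$; the choice affects no limit. Finally, $\{y\}=y-[y]$ and $e(y)=\exp(2\pi iy)$.

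\section{The class of sublinear functions}\label{se:2}

The class $\cS$ of \cite{DKS} consists of the $C^3$ functions $a$ on a half-line such that, with $b=a^{-1}$,
\begin{enumerate}
\item[(i)] $a(t)\prec t$ and $1/a'(t)\prec t$;
\item[(ii)] $b'$ is eventually monotone;
\item[(iii)] $\sup_{|s|\leq1}|b^{(k+1)}(y+s)/b^{(k)}(y)|$ is eventually bounded for $k=0,1$, and either the same holds for $k=2$ or $b''$ is eventually monotone.
\end{enumerate}
For $b$, ``eventually'' means at the points $y=a(t)$ with $t$ large. The class $\cS^\ast$ consists of the $a\in\cS$ that are good for every system. For example, it contains $t^c$ for $0<c<1$ (see \cite[Theorem~3.4]{BKQW}). We never use (iii).

\begin{lemma}\label{L:class}
$\cS\subseteq\cF$.
\end{lemma}

\begin{proof}
Let $a\in\cS$. By (i), $t|a'(t)|\to\infty$, so $a'$ eventually has constant sign and $a$ is eventually strictly monotone. By (ii), $a'=1/(b'\circ a)$ is then eventually monotone. Its limit equals $\lim_{t\to\infty}a(t)/t=0$.
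\end{proof}

We note for later use that every $a\in\cF$ satisfies $a(t)\prec t$, and that eventually $a$ is strictly monotone and $1/|a'|$ is non-decreasing.

\section{The key cancellation property}\label{se:3}

We use the second mean value theorem in Bonnet's form: if $h$ is non-negative and non-decreasing on $[s,t]$ and $\varphi$ is real valued and integrable, then $\int_s^th\varphi=h(t)\int_\xi^t\varphi$ for some $\xi\in[s,t]$.

\begin{lemma}\label{L:key}
Let $a_1\in\cF$ or $a_1(t)=t$, and let $a_2,\ldots,a_d\in\cF$ satisfy $a_i'\prec a_1'$. Given bounded $g,v_2,\ldots,v_d\colon\Z\to\R$, put
\[
u(t):=g([a_1(t)])-g([a_1(t)]+1),\qquad w(t):=\prod_{i=2}^dv_i([a_i(t)]).
\]
Then $\frac1N\sum_{n=0}^{N-1}u(n)w(n)\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $|g|,|v_i|\leq1$. Let $h:=1/|a_1'|$, so that $h(N)=o(N)$. Fix $\varepsilon>0$. Choose $M\in\N$ such that on $[M,\infty)$ no $a_i'$ vanishes, $h$ is non-decreasing, and $|a_i'|\leq\varepsilon|a_1'|$ for $i\geq2$.

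\medskip
\noindent\textbf{Step 1: from the sum to an integral.}
Each $a_i\in\cF$ takes an integer value at no more than $|a_i(N)-a_i(M)|+1=o(N)$ points of $[M,N]$. Hence $[a_i]$ is constant on $[n,n+1)$ for all but $o(N)$ integers $n\in[M,N)$. This is also true of $[a_1]$ when $a_1(t)=t$. Therefore
\[
\sum_{n=0}^{N-1}u(n)w(n)=\int_M^Nuw+o(N).
\]

\noindent\textbf{Step 2: the fastest function.}
Let $M\leq s<t$. Apply Bonnet's theorem to $h$ and $\varphi=|a_1'|u$, and then change variable to $y=a_1(\cdot)$. For some $\xi\in[s,t]$ we get
\begin{equation}\label{E:vdc}
\Big|\int_s^tu\Big|=h(t)\,\Big|\int_{a_1(\xi)}^{a_1(t)}\big(g([y])-g([y+1])\big)\,dy\Big|\leq2h(t),
\end{equation}
because the last integral telescopes to the difference of the integrals of $g([y])$ over two intervals of length $1$.

\medskip
\noindent\textbf{Step 3: the slower functions.}
For $i\geq2$ let $J_i:=\{t\in(M,N):a_i(t)\in\Z\}$. If $t<t'$ are consecutive points of $J_i$, then
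\[
1=\int_t^{t'}|a_i'|\leq\varepsilon\int_t^{t'}|a_1'|\leq\frac{\varepsilon(t'-t)}{h(t)},
\]
that is, $h(t)\leq\varepsilon(t'-t)$. At the last point of $J_i$ we use $h(t)\leq h(N)$. Summing, we obtain $\sum_{t\in J_i}h(t)\leq\varepsilon N+h(N)$.

The points of $J_2\cup\cdots\cup J_d$ cut $(M,N)$ into open intervals on each of which $w$ is constant. Applying \eqref{E:vdc} to each of these intervals gives
\[
\Big|\int_M^Nuw\Big|\leq2h(N)+2\sum_{i=2}^d\sum_{t\in J_i}h(t)\leq2d\big(\varepsilon N+h(N)\big).
\]
Since $h(N)=o(N)$ and $\varepsilon$ is arbitrary, the lemma follows from Step~1.
\end{proof}

\section{Single averages along linear functions}\label{se:4}

Here we compute the function that appears in Theorem~\ref{T:linear}. The formulas are those of \cite{DKS}, where the projections $P_m$ below are written as conditional expectations.

\begin{proposition}\label{P:linear}
Let $(X,\mu,T)$ be a system, $f\in L^2(\mu)$, $\gamma\neq0$ and $\ell\in\R$. Then $\frac1N\sum_{n=0}^{N-1}T^{[\gamma n+\ell]}f$ converges in $L^2(\mu)$. If $\gamma=p/q$ with $p\in\Z$ and $q\in\N$, the limit is
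\[
\frac1q\sum_{j=0}^{q-1}\E\big(T^{[pj/q+\ell]}f\,\big\vert\,\cI(T^p)\big).
\]
If $\gamma$ is irrational, the limit is $\sum_{m\in\Z}c_mP_mf$, where $P_m$ is the orthogonal projection onto $\{\phi\in L^2(\mu):T\phi=e(m/\gamma)\phi\}$ and $c_m:=e(m\ell/\gamma)\int_0^1e(-my/\gamma)\,dy$.
\end{proposition}

\begin{proof}
If $\gamma=p/q$ and $n=qk+j$, then $[\gamma n+\ell]=pk+[pj/q+\ell]$. The first formula follows from the mean ergodic theorem for $T^p$.

Let $\gamma$ be irrational, so that the numbers $m/\gamma$ are distinct modulo $1$. By the spectral theorem, it suffices to show that the uniformly bounded $1$-periodic functions
\[
\kappa_N(\theta):=\frac1N\sum_{n=0}^{N-1}e(\theta[\gamma n+\ell])=\frac{e(\theta\ell)}{N}\sum_{n=0}^{N-1}e(\theta\gamma n)\,e(-\theta\{\gamma n+\ell\})
\]
tend to $c_m$ at $\theta=m/\gamma$, and to $0$ at every $\theta\notin\Z+\gamma^{-1}\Z$. The first claim holds because $(\gamma n+\ell)_n$ is equidistributed modulo $1$. In the second case $(\theta+k)\gamma\notin\Z$ for all $k\in\Z$, so the averages of $e(\theta\gamma n)Q(\gamma n+\ell)$ tend to $0$ for every $1$-periodic trigonometric polynomial $Q$. Equidistribution then gives $\limsup_N|\kappa_N(\theta)|\leq\int_0^1|e(-\theta y)-Q(y)|\,dy$, and $Q$ can be chosen to make this arbitrarily small.
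\end{proof}

\section{Proof of main results}\label{se:5}

By multilinearity, we assume throughout this section that the $f_i$ take values in $[-1,1]$.

\begin{proof}[Proof of Theorem~\ref{T:fejer}]
We use induction on $d$. Let $\bar f_1:=\E(f_1\vert\cI(T_1))$, and for $K\in\N$ define the bounded functions
\[
r_K:=\frac1K\sum_{k=0}^{K-1}T_1^kf_1-\bar f_1,\qquad g_K:=\frac1K\sum_{k=0}^{K-1}\sum_{j=0}^{k-1}T_1^jf_1.
\]
Then $f_1=\bar f_1+(g_K-T_1g_K)+r_K$, and $\|r_K\|_{L^1(\mu_1)}\to0$ by the mean ergodic theorem.

Fix any $\vec{x}$. Lemma~\ref{L:key}, with $g(k)=g_K(T_1^kx_1)$ and $v_i(k)=f_i(T_i^kx_i)$, shows that $A_N(g_K-T_1g_K,f_2,\ldots,f_d)(\vec{x})\to0$. Since $\bar f_1$ is invariant, it follows that for every $K$
\begin{equation}\label{E:step}
\limsup_{N\to\infty}\big|A_N(f_1,f_2,\ldots,f_d)(\vec{x})-\bar f_1(x_1)\,A_N(1,f_2,\ldots,f_d)(\vec{x})\big|\leq R_K(x_1),
\end{equation}
where
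\[
R_K(x_1):=\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\big|r_K\big(T_1^{[a_1(n)]}x_1\big)\big|.
\]
As $a_1$ is good, this upper limit is a limit $\mu_1$-a.e. Bounded convergence and the invariance of $\mu_1$ give $\int R_K\,d\mu_1=\|r_K\|_{L^1(\mu_1)}\to0$. Hence the set $X_1':=\{\inf_KR_K=0\}$ has full measure, and the left side of \eqref{E:step} vanishes whenever $x_1\in X_1'$.

If $d=1$, then $A_N(1)=1$ and we are done. If $d>1$, the induction hypothesis for $a_2,\ldots,a_d$ provides sets $X_2',\ldots,X_d'$ of full measure on whose product $A_N(1,f_2,\ldots,f_d)$ tends to $\prod_{i=2}^d\E(f_i\vert\cI(T_i))(x_i)$. This proves \eqref{E:limit} on $X_1'\times\cdots\times X_d'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:fejer} applies by Lemma~\ref{L:class} and the definition of $\cS^\ast$, and every coupling gives full measure to $X_1'\times\cdots\times X_d'$. For the last assertion, take the diagonal coupling.
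\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ue}]
Repeat the proof of Theorem~\ref{T:fejer} with the constant $\bar f_1=\int f_1\,d\mu_1$. In a uniquely ergodic system, the ergodic averages of a continuous function converge uniformly to its integral (\cite[Theorem~6.19]{Wa}). Thus $R_K\leq\sup|r_K|\to0$. So $X_1'=X_1$ without any appeal to goodness, and the induction gives convergence at every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:linear}]
For $\lambda\in\R$, let $A_N^\lambda$ be the average \eqref{E:central} with $a_1(t)=\gamma t+\lambda$. Put
\[
B_N^\lambda(\vec{x}):=\frac1N\sum_{n=0}^{N-1}f_1\big(T_1^{[\gamma n+\lambda]}x_1\big),\qquad\Pi(\vec{x}):=\prod_{i=2}^d\E(f_i\vert\cI(T_i))(x_i).
\]
An a.e.\ limit of $B_N^\ell$ is also its $L^2$ limit, so it suffices to prove the following for $\lambda=\ell$:
\begin{equation}\label{E:lambda}
\text{at $\nu$-a.e.\ point, $B_N^\lambda$ converges and $A_N^\lambda-B_N^\lambda\,\Pi\to0$.}
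\end{equation}

As in \cite{DKS}, we pass to a suspension. The map $S(s,x):=(\{s+\gamma\},T_1^{[s+\gamma]}x)$ on $[0,1)\times X_1$ preserves the product of Lebesgue measure and $\mu_1$. For $\tilde f(s,x):=f_1(T_1^{[\ell]}x)$ we have
\[
\tilde f(S^n(s,x))=f_1\big(T_1^{[\gamma n+[\ell]+s]}x\big).
\]
By Birkhoff's theorem, $t\mapsto t$ is good for $S$, and the ergodic averages of $\tilde f$ tend a.e.\ to $\E(\tilde f\vert\cI(S))$. Apply Theorem~\ref{T:fejer} to $S,T_2,\ldots,T_d$ with the iterates $t,a_2,\ldots,a_d$. By Fubini's theorem, \eqref{E:lambda} holds with $\lambda=[\ell]+s$ for almost every $s\in[0,1)$.

Choose such values $\lambda_j$ decreasing to $\ell$. We have $[\gamma n+\lambda_j]\neq[\gamma n+\ell]$ exactly when $\{\gamma n+\ell\}\geq1-(\lambda_j-\ell)$. The set of these $n$ has a density $\delta_j$, and $\delta_j\to0$. Indeed, $(\{\gamma n+\ell\})_n$ is equidistributed if $\gamma$ is irrational, and it is periodic with values in $[0,1)$ if $\gamma$ is rational. At every point,
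\[
\limsup_{N\to\infty}|A_N^{\lambda_j}-A_N^\ell|\leq2\delta_j\qquad\text{and}\qquad\limsup_{N\to\infty}|B_N^{\lambda_j}-B_N^\ell|\leq2\delta_j.
\]
Letting $j\to\infty$ gives \eqref{E:lambda} for $\lambda=\ell$.
\end{proof}

\end{document}
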